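\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{A short proof for $K_6$ minors in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that a non-null bipartite graph has a $K_6$ minor if all the vertices
on its larger side have degree at least six. Their proof is a long case analysis, which rules out thirteen subgraphs of a
smallest counterexample in turn.

We give a short proof that uses nothing beyond Hall's theorem. The idea is to prove a little more, by allowing one vertex to have
degree five. A smallest counterexample then has such a vertex, and every two of its neighbours have two further common
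neighbours. The $K_6$ minor is found close to this vertex.
\end{abstract}

\section{Introduction}

How dense can a graph be without having a $K_6$ minor? (Graphs here are finite and simple.) Mader~\cite{mader} showed that
with $n\ge 5$ vertices it can have at most $4n-10$ edges. Being bipartite changes this only by a constant: Thomas and
Yoo~\cite{TY} showed that for $n\ge 7$ the bound becomes $4n-16$, which is attained by $K_{4,n-4}$. So in both settings the
average degree can approach eight.

Minimum degree behaves differently. The icosahedron together with a vertex adjacent to everything has minimum degree six and no
$K_6$ minor. But Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} showed that there is no bipartite example:

\begin{thm}\label{mindeg}
A non-null bipartite graph with no $K_6$ minor has a vertex of degree at most five.
\end{thm}

They obtained this as a special case of their main theorem:

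\begin{thm}\label{main}
If $(A,B)$ is a bipartition of a graph $G$, where $|A|\ge |B|>0$ and all vertices in $A$ have degree at least six, then $K_6$ is a
minor of $G$.
\end{thm}

The only proof of \ref{main} that we know is the original one, which occupies most of a 37-page paper. In outline, two vertices
of $B$ in a smallest counterexample cannot have exactly one common neighbour. So if $a\in A$, every two of its six neighbours have
another common neighbour, and one tries to contract these to make a $K_5$ minor on the neighbours of $a$. This works if no other vertex
shares four or more neighbours with $a$. To reach that situation, thirteen subgraphs are excluded one after another.

Our aim is to give a short proof. It comes from changing the inductive statement to the following.

\begin{thm}\label{strong}
Let $(A,B)$ be a bipartition of a graph $G$, where $|A|\ge |B|>0$. If all vertices in $A$ have degree at least five, and at most one
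of them has degree exactly five, then $K_6$ is a minor of $G$.
\end{thm}

Why should this be easier? A smallest counterexample has a vertex $a\in A$ of degree five. If we contract $a$ together with two of its
neighbours, then the exceptional vertex disappears, and we can afford to let another vertex drop to degree five. Hence every two
neighbours of $a$ have {\em two} other common neighbours. There are now five vertices to join up rather than six, and each pair
can be joined in two ways. One obstruction needs separate treatment, in section 3. After that we need only decide
how to contract the nearby vertices of $A$ onto the neighbours of $a$.

Several ingredients come from earlier work, although we prove all that we use except Hall's theorem. The method of contracting a smallest counterexample to a
smaller bipartite graph is that of~\cite{CSSS}. In particular, our \ref{mate} and \ref{reduce} are versions of 3.4 and 3.3 of that paper,
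and the last paragraph of the proof of \ref{double} uses a reduction of a kind found in its sections 4 and 6. McCarty and Thomas~\cite[section 3]{MT}, in their work on
linklessly embeddable bipartite graphs, also study a vertex of degree five whose neighbours pairwise have two further common neighbours,
and contract those onto its neighbourhood. Their graph has no $K_{3,3}$ subgraph, which we cannot assume. The greedy step in the proof of
\ref{nofull} appears in both papers. What is new here is the strengthening \ref{strong}, which supplies such a vertex, and the handling of
large overlaps in sections 3 and 4.

\section{Some definitions and lemmas}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $N(S)$ for the union of the sets $N(v)$ over $v\in S$. Deleting a
vertex set $S$ from $G$ gives the graph $G\setminus S$. A {\em $K_t$-model} consists of $t$ disjoint nonempty vertex sets, each inducing a
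connected subgraph, with an edge between every two of them. Having a $K_t$-model is the same as having a $K_t$ minor.

Adapting a term from~\cite{CSSS}, we call a counterexample to \ref{strong} a {\em candidate}. Suppose that there is one. For the rest
of the paper, $G$ is a candidate with $|V(G)|+|E(G)|$ minimum, and $(A,B)$ is its bipartition. Since no edge can be deleted,
one vertex $a\in A$ has degree five, and all the others in $A$ have degree exactly six. We fix this vertex $a$, and put $W=N(a)$.

\begin{thm}\label{mate}
If two vertices of $B$ have a common neighbour, then they have at least two common neighbours different from $a$.
\end{thm}
\Proof
Let $s$ be a common neighbour of $u,v\in B$, chosen to be $a$ if possible. Contract $\{u,s,v\}$ to one vertex, put this vertex in $B$, and delete its
edges to the rest of $B$. Each side loses one vertex. The other common neighbours of $u,v$ lose one from their degrees, and the remaining
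degrees in $A$ do not change. The result is not a candidate, so it must fail the degree condition. If $s=a$, this needs two other common neighbours. If $s\ne a$, it needs a
second common neighbour, and that is not $a$ by the choice of $s$.~\bbox

\begin{thm}\label{reduce}
Let $S\subseteq A$ be nonempty, let $s_1,\ldots,s_m\in S$ be distinct, and let $X_1,\ldots,X_m$ be disjoint nonempty sets with
$X_i\subseteq N(s_i)$ for each $i$. If $\sum_i(|X_i|-1)\ge |S|$, then some vertex of $A\setminus S$ has two neighbours in one of
$X_1,\ldots,X_m$.
\end{thm}
\Proof
Contract each set $X_i\cup\{s_i\}$ to a vertex of $B$, and delete the rest of $S$ and all edges within $B$. Then $A$ loses $|S|$ vertices,
and $B$ loses at least that many but stays nonempty. Since the result is not a candidate, the degree of some vertex of $A\setminus S$
has decreased.~\bbox

\section{Excluding double covers}

The obstruction mentioned in the introduction consists of three vertices of $A$ that between them cover $W$, and all their own neighbours, twice.

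\begin{thm}\label{double}
Let $c_1,c_2,c_3\in A\setminus\{a\}$ be distinct, with at least two common neighbours in $W$, and let $S=\{a,c_1,c_2,c_3\}$. Then some
vertex of $N(S)$ is adjacent to at most one of $c_1,c_2,c_3$.
\end{thm}
\Proof
Suppose not. Put $U=N(S)$, and $Z_i=U\setminus N(c_i)$ for $i=1,2,3$. These three sets are pairwise disjoint, and they all have size
$k=|U|-6$. Let $Z$ be their union, and let $Y=U\setminus Z$ be the set of common neighbours of $c_1,c_2,c_3$. Then $|Y|=6-2k$ and
$|Y\cap W|\ge 2$, so $k\le 2$.

Suppose that $k=0$. By \ref{reduce}, applied to $S$ and the single set $W$, some $f\in A\setminus S$ has two neighbours $w_4,w_5$ in
$W=\{w_1,\ldots,w_5\}$. Then
$$\{a\},\ \{c_1,w_1\},\ \{c_2,w_2\},\ \{c_3,w_3\},\ \{w_4\},\ \{f,w_5\}$$
is a $K_6$-model. Hence $k\in\{1,2\}$.

By \ref{mate}, two vertices in different sets $Z_i$ have a common neighbour outside $S$, because exactly one of $c_1,c_2,c_3$ is adjacent to both.
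Call a pair of vertices of $U$ {\em good} if it meets $W$ and is not contained in any $Z_i$. Every vertex of $S$ has a neighbour in
every good pair.

\step{1}{No path of $G\setminus S$ with interior disjoint from $U$ joins a vertex of $Y\cap W$ to a different vertex of $W\cup Z$.}
Let $P$ be such a path, starting at $y\in Y\cap W$. There are two cases.
\begin{itemize}
\item The other end of $P$ is some $y'\in Y\cap W$. Since $k\le 2$, the three vertices of $W\setminus\{y,y'\}$ include a good pair
$\{u,v\}$. Put $X=V(P)\setminus\{y\}$ and $X'=\{a,u,v\}$.
\item The other end of $P$ is some $u\in Z$. Choose $v\in Z$ such that $\{u,v\}$ is good. (If $u\notin W$, this is possible because
$|W\cap Z|\ge 2k-1\ge k$.) Let $h\notin S$ be a common neighbour of $u,v$, and choose $y'\in Y\cap W$ different from $y$. Put
$X=(V(P)\setminus\{y\})\cup\{h,v\}$ and $X'=\{a,y'\}$.
\end{itemize}
In both cases $\{y\},X,X'$ is a $K_3$-model, each $c_i$ has a neighbour in each of its three sets, and it meets $U$ only in $y,y',u,v$.
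Among the other $k+2$ vertices of $U$ there are distinct $x_1,x_2,x_3$ with $x_i\in Y\cup Z_i$. Indeed, if $k=1$ this is just a matter of
numbering them, and if $k=2$ then each $Z_i$ has a vertex outside $\{u,v\}$. Adding $\{c_1,x_2\},\{c_2,x_3\},\{c_3,x_1\}$ gives a
$K_6$-model. So (1) holds.

\step{2}{$k=2$.}
Otherwise $Z_i=\{z_i\}$ for $i=1,2,3$, and $|Y|=4$, and therefore $|W\cap Z|=|Y\setminus W|+1$. Partition $Y$ into the set $Y\cap W$ and singletons,
and add to each part a different vertex of $W\cap Z$. The part containing $z_i$ lies in $N(c_{i+1})$, where $c_4$ means $c_1$. Since
$|Y|=|S|$, \ref{reduce} gives $f\in A\setminus S$ with two neighbours in one part. By (1), this is not the part containing $Y\cap W$.
So we may assume that $z_1\in W$, and that $f$ is adjacent to $z_1$ and to some $y\in Y\setminus W$. In particular $|W\cap Z|\ge 2$, so
$\{z_2,z_3\}$ is good.

We claim that $G\setminus(S\cup\{f\})$ has a path $Q$ between $z_2,z_3$ with interior disjoint from $U$. They have a common neighbour
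outside $S$, so we may assume that $f$ is adjacent to both. By (1), $f$ has no neighbour in $Y\cap W$. It therefore has at most five
neighbours in $U$, and hence a neighbour $r\notin U$. By \ref{mate}, each of $z_2,z_3$ has a common neighbour with $r$ other than $f$. These are not in $S$, since $r\notin U$, and the
claim follows.

Let $h\notin S$ be a common neighbour of $z_1,z_2$, and put $X=\{y,f,z_1,h\}\setminus V(Q)$. Then $X$ induces a connected subgraph and has an edge to $V(Q)$.
Write $Y\setminus\{y\}=\{y_1,y_2,y_3\}$ with $y_1\in W$. Now
$$X,\ V(Q),\ \{a,y_1\},\ \{c_1\},\ \{c_2,y_2\},\ \{c_3,y_3\}$$
is a $K_6$-model. So (2) holds.

\bigskip

Thus $Y$ consists of two vertices, both in $W$. By (1) they lie in different components $D,D'$ of $G\setminus S$, and neither component meets
$Z$. Neither $D$ nor $D'$ is a candidate, so each has more vertices in $B$ than in $A$. We may assume that $W\cap Z_1\ne\emptyset$.
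Contract each of
$$V(D)\cup\{a,c_1\},\qquad V(D')\cup\{c_2,c_3\}$$
to a vertex of $A$, and delete the edge between the two new vertices. The first has at least five neighbours in $Z$ and the second has six,
while the other degrees in $A$ do not change. If $D\cup D'$ has $t$ vertices in $A$, then $|A|$ has decreased by $t+2$, and $|B|$ by at least $t+2$.
So we have made a smaller candidate, a contradiction.~\bbox

We will use \ref{double} only through the following consequence.

\begin{thm}\label{link}
Let $c_1,c_2,c_3\in A\setminus\{a\}$ be distinct, and suppose that each vertex of $W$ is adjacent to at least two of them. If distinct $u,v\in W$ are
adjacent to all three, then there is a path of length two or four between $u,v$ with interior disjoint from $W\cup\{a,c_1,c_2,c_3\}$.
\end{thm}
\Proof
The vertex $q$ given by \ref{double} is not in $W$, so it is adjacent to exactly one of $a,c_1,c_2,c_3$. By \ref{mate}, each of $u,v$ has a
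common neighbour with $q$ outside $\{a,c_1,c_2,c_3\}$. These yield a path of length two if they are equal, and of length four otherwise.~\bbox

\section{Excluding large traces}

Name the vertices of $W$ as $1,2,3,4,5$, and write $12$ for $\{1,2\}$, $123$ for $\{1,2,3\}$, and so on. From now on a {\em pair} is a two-element subset of $W$.
The {\em trace} of $c\in A\setminus\{a\}$ is $T(c)=N(c)\cap W$. Traces of different vertices are counted separately, even when they are equal as sets.
We will constantly use the fact, from \ref{mate}, that
\begin{center}
{\em every pair lies in at least two traces.}
\end{center}

To {\em send} $c$ to $i\in T(c)$ is to contract the edge $ci$, keeping the name $i$. This {\em joins} (makes adjacent) all the pairs $ij\subseteq T(c)$,
and changes no other trace. Each vertex can be sent only once. If $|T(c)|\le 3$, then any two pairs in $T(c)$ meet, so we can send $c$ so
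as to join both. We can also join $ij$ by contracting a path between $i,j$ whose interior avoids $W\cup\{a\}$ and all sent vertices.
If all ten pairs are joined, then $W\cup\{a\}$ has become a clique, which is a contradiction.

\begin{thm}\label{twofull}
At most one trace equals $W$.
\end{thm}
\Proof
Suppose that $T(c)=T(d)=W$ with $c\ne d$. It is enough to join three vertices of $W$ pairwise without using $c,d$, since we can then send $c,d$ to the
other two. If a third vertex $e$ has a trace of size at least three, say containing $123$, then we join $12$ by applying \ref{link} to $c,d,e$, and send $e$ to $3$.
So all other traces have size at most two.

Let $N(c)=W\cup\{p\}$. Let $H$ be the graph on this set in which two vertices are adjacent if they have a common neighbour in
$A\setminus\{a,c,d\}$. Then $H$ is not three-colourable, since otherwise its colour classes would contradict \ref{reduce} with $S=\{a,c,d\}$ (use $c$ for the
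class containing $p$). Hence $H\setminus\{p\}$ is not bipartite. It has no triangle, because the edges of a triangle would come from three different
traces and could all be joined. So it is a cycle of length five, say with vertices $1,2,3,4,5$ in order. As $H$ is not three-colourable,
$p$ is adjacent in $H$ to all five.

For $i=1,3$, choose $f_i,g_i\in A\setminus\{a,c,d\}$, possibly equal, with $f_i$ adjacent to $i,2$ and $g_i$ adjacent to $i,p$. The sets
$\{f_1,g_1\}$ and $\{f_3,g_3\}$ are disjoint, since $13\notin E(H)$. Send $f_i,g_i$ to $i$ for $i=1,3$. This joins $12$ and $23$, and makes $p$
adjacent to $1$ and $3$. Contracting the edge between $p$ and $1$ now joins $13$.~\bbox

\begin{thm}\label{overlap}
No two traces have four vertices in common.
\end{thm}
\Proof
Suppose that $1234\subseteq T(c)\cap T(d)$ with $c\ne d$. By \ref{twofull} we can choose $c,d$ so that no vertex other than $c$ has trace $W$.
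In particular $T(d)=1234$. By \ref{reduce}, applied to $\{a,c,d\}$ and the single set $1234$, we may assume that $12\subseteq T(e)$ for some
$e\ne c,d$. Since $T(e)\ne W$, we may also assume, exchanging $3$ and $4$ if necessary, that $45\not\subseteq T(e)$.

Call the vertices of $A\setminus\{a,c,d,e\}$ {\em spare}. The pair $45$ lies in the trace of a spare vertex, and $35$ lies in the trace of $c$ or of a
spare vertex. Send $c$ to $3$, send $d$ to $4$, and send every spare neighbour of $5$ to $5$. This joins all pairs except possibly $12,15,25$.

Each of $15,25$ lies in the trace of $e$ or of a spare vertex. If one of them, say $25$, lies in the trace of a spare vertex, then we finish by sending $e$
to $1$. Otherwise $5$ belongs to both $T(c)$ and $T(e)$, so \ref{link} applies to $c,d,e$ and gives a path between $1,2$. Its vertices in $A$ are spare, and each is adjacent to
$1$ or $2$. They are therefore nonadjacent to $5$, and have not been sent. Use this path to join $12$, and finish by sending $e$ to $5$.~\bbox

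\begin{thm}\label{nofull}
No trace equals $W$.
\end{thm}
\Proof
Suppose that $T(c)=W$. The other traces have size at most three by \ref{overlap}, and every pair lies in one of them. As long as two unsent vertices have
traces of size three with a common pair, send one of them to the third vertex of its trace. Throughout, every pair not yet joined lies in the trace of an
unsent vertex other than $c$.

When this stops, the traces of size three of the unsent vertices pairwise share at most one vertex. Since $|W|=5$, there are at most two of them, and some $i\in W$ belongs to them
all. Send $c$ to $i$. Now the trace of each unsent vertex contains at most one unjoined pair, so all these pairs can be joined.~\bbox

\begin{thm}\label{four}
At most one trace has size four.
\end{thm}
\Proof
By \ref{overlap}, the traces of size four are distinct sets. Suppose first that there are at least three, say $1234$, $1245$ and $1235$. Send the corresponding vertices to
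$3$, $4$ and $5$ respectively. This joins every pair except $12$, and \ref{link}, applied to these three vertices, joins $12$.

Now suppose that there are exactly two, say $1234$ and $1235$. By \ref{nofull}, the other traces have size at most three. Send the two corresponding vertices to
$1$ and $2$ respectively. The unjoined pairs are then $15,24,34,35,45$. If some vertex has trace $345$, send one such vertex to $3$. Each pair that is still unjoined lies in the trace
of at most one sent vertex, and hence in the trace of an unsent vertex. No trace of an unsent vertex contains three unjoined pairs, so again all pairs can be joined.~\bbox

\section{The end}

We can now prove \ref{strong}, and with it \ref{main} and \ref{mindeg}, in the following form.

\begin{thm}\label{end}
Candidates do not exist.
\end{thm}
\Proof
Otherwise, let $G,a,W$ be as before. Call a vertex of $A\setminus\{a\}$ {\em small} if its trace has size at most three. By \ref{nofull} and \ref{four},
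all these vertices are small, except possibly for one vertex $c$, with trace $1234$ say. If $c$ exists and some three-element subset of $1234$ is not a
trace, we may assume that this subset is $123$, and we send $c$ to $4$. In all other cases we send nothing yet.

Let each unjoined pair share one unit of weight equally among the small vertices whose traces contain it. We claim that no small vertex receives more
than two.
\begin{itemize}
\item If nothing was sent, then every pair lies in the traces of at least two small vertices. (When $c$ exists, this holds for the pairs in $1234$ because all
four three-element subsets of $1234$ are traces.) So each small vertex receives at most $3/2$.
\item If $c$ was sent to $4$, the unjoined pairs are $12,13,23$, each in the trace of at least one small vertex, and the four pairs containing $5$, each in the traces of at
least two. Since $123$ is not a trace, the trace of a small vertex contains at most one of $12,13,23$. So each small vertex receives at most $1+1/2+1/2$.
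\end{itemize}
It follows that for every set $F$ of unjoined pairs, at least $|F|/2$ small vertices have a trace containing a member of $F$. By Hall's theorem~\cite{hall}, applied with two copies of each
small vertex, we can assign every unjoined pair to a small vertex whose trace contains it, with at most two pairs assigned to each vertex. Send each
small vertex so as to join the pairs assigned to it. Then all ten pairs are joined, so $G$ has a $K_6$ minor, a contradiction.~\bbox

\end{document}
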